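# Ehrhart polynomials of lattice polytopes of fixed volume: volumes 6 and 7, and the exact range of linear inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the δ-vectors of lattice polytopes of normalized volume 6 and 7 in every dimension. We show that for every volume V the δ-vectors have a finite, computable description by linear inequalities and congruences in their exponents and the dimension. Linear inequalities alone suffice if and only if V ∈ {1, 2, 3, 4, 5, 6, 7, 10, 11, 13, 14, 17, 19}.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a $d$-dimensional lattice polytope of normalized volume $V$. Write its δ-polynomial as
$$\delta_P(t)=(1-t)^{d+1}\sum_{n\ge0}|nP\cap\mathbb Z^d|\,t^n=\sum_i\delta_it^i=1+t^{i_1}+\dots+t^{i_{V-1}},$$
with *exponents* $1\le i_1\le\dots\le i_{V-1}$. Let $S_V\subset\mathbb Z^V$ be the set of all tuples $(i_1,\dots,i_{V-1},d)$ that occur. "Volume" always means normalized volume, and we omit trailing zeros of δ-vectors.

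### Previous results

Hibi, Higashitani and Nagazawa [HHN] determined $S_V$ for $V\le3$. In terms of exponents, $S_2$ is given by $2i_1\le d+1$, and $S_3$ by $i_2\le 2i_1$ and $i_1+i_2\le d+1$. Hibi, Higashitani and Li [HHL] determined $S_4$, and Hibi and Tsuchiya [HT] classified the polytopes themselves for $V\le4$. Higashitani [H1] treated *simplices* of volume 5 and 7, and Tsuchiya [T] determined $S_5$.

To my knowledge, 5 is the largest volume for which $S_V$ was known. Each known $S_V$ is described by linear equations and inequalities.

### New results

**Theorem A.** Let $f=1+t^{i_1}+\dots+t^{i_5}$ with all $i_k\geq1$. The following are equivalent.

1. $f$ is the δ-polynomial of a lattice polytope of dimension $d$.
2. $f$ is the δ-polynomial of a lattice simplex of dimension $d$.
3. The exponents can be ordered as $(a_1,\dots,a_5)$ so that
$$a_1\le a_3+a_4\le a_2+a_5,\qquad a_5\le a_2+a_3\le a_1+a_4,\qquad a_2+a_4\le a_1+a_5\le d+1.$$

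**Theorem B.** Let $1\le i_1\le\dots\le i_6$. Then $(i_1,\dots,i_6,d)\in S_7$ if and only if one of the following holds.

(i) $i_1+i_6=i_2+i_5=i_3+i_4\le d+1$, and $i_k+i_l\ge i_{k+l}$ whenever $k+l\le6$.

(ii) The δ-vector is one of the fifteen in Table 1, and $d\ge d_0$.

| δ-vector | $d_0$ | $(\alpha;\beta)$ |
|---|---|---|
| (1,5,1) | 2 | (6,1; 4,3) |
| (1,4,2) | 2 | (6,1; 5,2) |
| (1,2,4) | 3 | (3,2,2; 5,2) |
| (1,1,5) | 3 | (5,1,1; 6,1) |
| (1,2,3,1) | 3 | (3,3,1; 5,2) |
| (1,1,3,2) | 4 | (3,2,1,1; 5,2) |
| (1,1,2,3) | 5 | (3,2,1,1; 4,2,1) |
| (1,1,1,4) | 5 | (4,1,1,1; 5,1,1) |
| (1,1,3,1,1) | 5 | (4,1,1,1; 3,2,2) |
| (1,1,2,1,2) | 5 | (3,1,1,1,1; 5,2) |
| (1,1,1,3,1) | 6 | (3,2,1,1; 4,1,1,1) |
| (1,1,1,2,2) | 6 | (2,2,1,1,1; 5,1,1) |
| (1,1,1,1,3) | 7 | (3,1,1,1,1; 4,1,1,1) |
| (1,1,1,1,2,1) | 7 | (2,1,1,1,1,1; 5,1,1) |
| (1,1,1,1,1,2) | 9 | (2,1,1,1,1,1; 3,1,1,1,1) |

*Table 1. The last column specifies a realizing polytope; see Section 2.3.*

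The next two theorems cover all volumes.

**Theorem C.** For every $V$, the set $S_V$ is defined by a finite Boolean combination of linear inequalities and congruences with integer coefficients. Such a description can be computed from $V$.

**Theorem D.** Let $\mathcal L=\{1,2,3,4,5,6,7,10,11,13,14,17,19\}$.

1. If $V\in\mathcal L$, then $S_V$ is the set of integer points of a finite union of rational polyhedra.
2. If $V\notin\mathcal L$, then no finite Boolean combination of linear inequalities defines $S_V$. Moreover, there is a polynomial $f$ with $f(1)=V$ such that $f(t^j)$ is a δ-polynomial for infinitely many $j$, and is not a δ-polynomial in any dimension for infinitely many $j$.

Thus Theorems A and B complete the classification up to the first volume at which congruences are unavoidable. At that volume, we show that $1+6t^{2j}+t^{3j}$ is a δ-polynomial if and only if $j$ is even. For the six members of $\mathcal L$ above 7, we prove that the polyhedra exist but do not list them.

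## 2. Tools

### 2.1 Known facts

Let $s=\deg\delta_P$. Taking a lattice pyramid preserves $\delta_P$ and raises $d$ by one. The polytope $P$ has $d+1+\delta_1$ lattice points, of which $\delta_d$ are interior. So $P$ is a simplex if $\delta_1=0$ or $\delta_1=\delta_d$. We use
$$s\le d,\qquad \delta_d\le\delta_1,\qquad \delta_{d-1}+\dots+\delta_{d-i}\le\delta_2+\dots+\delta_{i+1}\quad(1\le i\le\lfloor d/2\rfloor-1).\tag{1}$$
The last inequalities are Hibi's; see [S] for a proof.

Let $\widetilde P$ denote $P$ with respect to the affine lattice generated by its lattice points. The volume of $\widetilde P$ divides $V$, and $P$ is called *spanning* if the two volumes are equal. If $\widetilde P$ has volume 1, then $P$ is a simplex.

A spanning polytope with $V>1$ has $\delta_1\ge1$. By Hofscheier, Katthän and Nill [HKN, Theorem 1.4], it also satisfies
$$\delta_1+\dots+\delta_i\le\delta_{j+1}+\dots+\delta_{j+i}\qquad(i+j<s).\tag{2}$$
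Separating spanning from non-spanning polytopes is the strategy of [T] and [HT].

### 2.2 Simplices

For a finite abelian group $G$, let $G^*$ be the set of nonzero characters $\chi:G\to\mathbb R/\mathbb Z$. For $m\in\mathbb R^{G^*}$ put
$$a_m(g)=\sum_\chi m_\chi\{\chi(g)\},\qquad |m|=\sum_\chi m_\chi,$$
where $\{\cdot\}$ is the fractional part. Note that $|m|$ is a signed sum. We write $\mathbb N=\{0,1,2,\dots\}$.

**Lemma 1.** Positive integers $i_1,\dots,i_{V-1}$ are the exponents of a lattice $d$-simplex if and only if they are the values of $a_m$ on $G\setminus\{0\}$, for some abelian group $G$ of order $V$ and some $m\in\mathbb N^{G^*}$ with $|m|\le d+1$.

This is the standard correspondence between lattice simplices and finite subgroups of $(\mathbb R/\mathbb Z)^{d+1}$ with integral coordinate sums [BH, Theorem 2.3 and Proposition 2.6]. Here $m_\chi$ counts the coordinate projections equal to $\chi$.

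For a function $a$ on $G$, put $\sigma_a(g)=a(g)+a(-g)$. Then
$$\sigma_{a_m}(g)=\sum_{\chi(g)\ne0}m_\chi.\tag{3}$$

### 2.3 Convex hulls of $d+2$ points

Suppose $P\times\{1\}$ is the convex hull of $v_1,\dots,v_{d+2}\in\mathbb Z^{d+1}$. Let $\sum c_iv_i=0$ be their primitive integer relation, with either choice of sign. Put
$$\Lambda=\Big\{\lambda\in[0,1)^{d+2}:\sum\lambda_iv_i\in\mathbb Z^{d+1}\Big\}.$$
This is a group under addition modulo 1. It contains the circle $\Lambda_0=\mathbb Rc \bmod 1$, and $\Lambda/\Lambda_0\cong\mathbb Z^{d+1}/\sum\mathbb Zv_i$. Write
$$\operatorname{ht}\lambda=\sum\lambda_i,\qquad \nu(\lambda)=\#\{i:c_i>0,\ \lambda_i=0\},\qquad [n]=\frac{1-t^n}{1-t}.$$

**Lemma 2.** $\displaystyle\delta_P(t)=\sum_{\lambda\in\Lambda}t^{\operatorname{ht}\lambda}\,[\nu(\lambda)]$.

*Proof.* Each point of the cone over $P$ is uniquely of the form $\sum r_iv_i$ with $r\ge0$ and $r_i=0$ for some $i$ with $c_i>0$. To see this, take any nonnegative representation and subtract the largest possible multiple of $c$. The lattice points for which $r$ has fractional part $\lambda$ have generating function $t^{\operatorname{ht}\lambda}(1-t^{\nu(\lambda)})/(1-t)^{d+2}$. Sum over $\lambda$. ∎

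Suppose now that the $v_i$ generate $\mathbb Z^{d+1}$, and write $c=(\alpha_1,\dots,\alpha_p,-\beta_1,\dots,-\beta_q,0,\dots,0)$ with $\alpha_i,\beta_j>0$. Lemma 2 becomes
$$\delta_P(t)=\sum_{0\le x<1}t^{H(x)}[\nu(x)],\qquad H(x)=\sum_j\lceil\beta_jx\rceil-\sum_i\lfloor\alpha_ix\rfloor,\qquad \nu(x)=\#\{i:\alpha_ix\in\mathbb Z\}.\tag{4}$$
Formulas of this shape are familiar from hypergeometric Hodge numbers [CG]. In particular, $V=\sum\alpha_i=\sum\beta_j$.

Every pair of partitions $(\alpha;\beta)$ of $V$ whose parts have overall gcd 1 occurs in dimension $p+q-2$. Take the images of the unit vectors in $\mathbb Z^{p+q}/\mathbb Z(\alpha,-\beta)$.

The term $x=0$ of (4) gives the powers $t^0,\dots,t^{p-1}$. Call the exponents coming from $x\neq0$ *extra*. For $x\ne0$, the sum $H(x)+H(1-x)$ counts the indices with $c_ix\notin\mathbb Z$, so it is at most $p+q-\nu(x)$. Pairing $H(x)+i$ with $H(1-x)+\nu(x)-1-i$ gives:
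$$\text{for each extra exponent }y\text{ there is an extra exponent }y'\text{ with }y+y'\le p+q-1.\tag{5}$$
Here $y'$ may be $y$ itself.

## 3. Volume 7: proof of Theorem B

By [H1, Theorem 1.3], condition (i) characterizes the δ-vectors of $d$-simplices of volume 7. Formula (4) realizes each row of Table 1 in dimension $d_0$, and pyramids give all larger dimensions. For example, $(4,1,1,1;3,2,2)$ gives $0,1,2,3$ at $x=0$ and $2,2,4$ at $x=\frac14,\frac12,\frac34$. So (i) and (ii) are sufficient.

Conversely, since 7 is prime, a polytope of volume 7 is a simplex or is spanning. In the spanning case, (2) gives $1\le\delta_1\le\delta_j$ for $1\le j<s$, and $\delta_1+\delta_2\le\delta_3+\delta_4$ if $s\ge5$. For $s=1,\dots,6$ this leaves $1,5,6,6,3,1$ vectors respectively. They are the fifteen in Table 1 and
$$(1,6),\ (1,3,3),\ (1,1,4,1),\ (1,2,2,2),\ (1,1,2,2,1),\ (1,1,1,2,1,1),\ (1,1,1,1,1,1,1).$$
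These seven satisfy (i) whenever $d\ge s$.

By taking pyramids, it remains only to exclude $d=d_0-1$ in each row of Table 1. The inequalities (1) do this in all but three rows.

**The vector $(1,1,3,1,1)$ with $d=4$.** Here $\delta_1=\delta_d$, so $P$ is a simplex. But (i) fails.

In the other two rows $P$ is spanning and has $d+2$ lattice points. So (4) applies with $p+q\le d+2$, and we may assume $p\ge q$.

**The vector $(1,1,1,3,1)$ with $d=5$.** The term $x=0$ shows that $p\le5$.

- If $p\le3$, the extra exponents are at least $p$ and include 4. Then (5) gives $q\ge5$, contradicting $q\le p$.
- If $p=4$, the extra exponents are $3,3,4$, and (5) gives $7\le6$.
- If $p=5$, the extra exponents are $3,3$, and $q\le2$. But $\alpha=(2,2,1,1,1)$ gives two different extra exponents, while $\alpha=(3,1,1,1,1)$ gives $H(\frac13)\le\frac{7+4}3-1<3$.

**The vector $(1,1,1,1,1,2)$ with $d=8$.** Here $p\le6$. If $p\le5$, the extra exponents are at least $p$ and include 5, so (5) gives $q\ge6>p$. If $p=6$, the only extra exponent is 5, and (5) gives $10\le9$. ∎

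## 4. Volume 6: proof of Theorem A

### 4.1 Simplices

The only abelian group of order 6 is $\mathbb Z/6$. The system $a_k=\sum_{j=1}^5m_j\{jk/6\}$, $1\le k\le 5$, has the unique solution
$$\begin{aligned}m_1&=a_3+a_4-a_1,& m_2&=a_2+a_5-a_3-a_4,& m_3&=a_1+a_5-a_2-a_4,\\ m_5&=a_2+a_3-a_5,& m_4&=a_1+a_4-a_2-a_3,\end{aligned}\tag{6}$$
and $|m|=a_1+a_5$. By Lemma 1, statements 2 and 3 of Theorem A are equivalent. It remains to find an ordering as in statement 3 for an arbitrary polytope $P$ of volume 6.

### 4.2 Spanning polytopes

By (2), the δ-vector is one of the following thirteen. Each listed ordering satisfies statement 3 for $d\ge d_0$.

| δ-vector | $d_0$ | $(a_1,\dots,a_5)$ |
|---|---|---|
| (1,5) | 1 | (1,1,1,1,1) |
| (1,4,1) | 2 | (1,1,1,1,2) |
| (1,3,2) | 2 | (1,1,1,2,2) |
| (1,2,3) | 3 | (2,1,1,2,2) |
| (1,1,4) | 3 | (2,2,1,2,2) |
| (1,2,2,1) | 3 | (1,1,2,2,3) |
| (1,1,2,2) | 4 | (3,2,1,3,2) |
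| (1,1,3,1) | 4 | (2,1,2,2,3) |
| (1,1,2,1,1) | 4 | (1,2,2,3,4) |
| (1,1,1,3) | 5 | (3,2,1,3,3) |
| (1,1,1,2,1) | 5 | (3,2,1,4,3) |
| (1,1,1,1,1,1) | 5 | (1,2,3,4,5) |
| (1,1,1,1,2) | 6 | (4,2,1,4,3) |

The inequalities (1) exclude $d=d_0-1$, except for $(1,1,3,1)$ with $d=3$. In that case $\delta_1=\delta_d$, so $P$ is a simplex, and (6) gives
$$a_2+a_4\le a_1+a_5\le4,\qquad 2a_3=a_1+a_5-m_2-m_4\le4.$$
The exponents $1,2,2,2,3$ sum to 10, so equality holds throughout. Hence $a_3=2$ and $m_2=0$, which gives $a_2-a_4=2-a_5$. One of the pairs $\{a_2,a_4\}$, $\{a_1,a_5\}$ is $\{2,2\}$ and the other is $\{1,3\}$. So exactly one side of this equation vanishes, a contradiction.

### 4.3 Non-spanning non-simplices

Now $\widetilde P$ has volume 2 or 3, so $\delta_{\widetilde P}$ is $1+t$, $1+t+t^2$ or $1+2t$. We show that $P$ falls into a row of Table 2, with all entries of $m$ nonnegative. In each row $m$ is computed from (6), and the lower bound on $d+1$ is at least $a_1+a_5$. So this will finish the proof.

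| row | $(a_1,\dots,a_5)$ | $(m_1,\dots,m_5)$ | $d+1\ge$ |
|---|---|---|---|
| 1 | $(v,u,1,v+1,u+1)$ | $(2,\,2u-v-1,\,0,\,2v-u,\,0)$ | $u+v+1$ |
| 2 | $(v,u,1,v,u)$ | $(1,\,2u-v-1,\,0,\,2v-u-1,\,1)$ | $u+v+1$ |
| 3 | $(v+1,u,1,v,u)$ | $(0,\,2u-v-1,\,1,\,2v-u,\,1)$ | $u+v+1$ |
| 4 | $(k,1,k+1,2,k+2)$ | $(3,0,2k-1,0,0)$ | $2k+2$ |
| 5 | $(k+1,1,k,2,k+1)$ | $(1,0,2k-1,2,0)$ | $2k+2$ |
| 6 | $(k,1,k,2,k+1)$ | $(2,0,2k-2,1,0)$ | $2k+1$ |
| 7 | $(k,1,k,1,k+1)$ | $(1,1,2k-1,0,0)$ | $2k+1$ |
| 8 | $(k+1,1,k,1,k+1)$ | $(0,1,2k,1,0)$ | $2k+2$ |
| 9 | $(k+1,1,k+1,1,k+1)$ | $(1,0,2k,0,1)$ | $2k+2$ |

*Table 2. In rows 4–9, positivity of the exponents already implies $m\ge0$.*

**Case $\delta_{\widetilde P}=1+t$.** Apply Lemma 2 to the $d+2$ lattice points of $P$. Since $P$ is not a simplex, $c=(1,1,-1,-1,0,\dots,0)$. The group $\Lambda/\Lambda_0$ has order 3, and $\Lambda_0$ contributes $1+t$.

If $\lambda\in\Lambda\setminus\Lambda_0$ has $\lambda_1=0$, then $3\lambda$ lies in $\Lambda_0$ and has first coordinate zero, so $3\lambda=0$. For such a $\lambda$ put $u=\operatorname{ht}\lambda$ and $v=\operatorname{ht}(-\lambda)$. Then $\lambda$ has $2u-v$ coordinates equal to $\frac23$ and $2v-u$ equal to $\frac13$. In total it has $u+v$ nonzero coordinates.

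Suppose first that $\lambda_1=\lambda_2$ on the nontrivial cosets. The case $\lambda_3=\lambda_4$ is the same after changing the sign of $c$. Choose $\lambda$ with $\lambda_1=\lambda_2=0$, and replace it by $-\lambda$ if necessary so that $u\ge v$. Then $\delta_P=(1+t)(1+t^u+t^v)$ and $u+v\le d$. This is row 1.

Otherwise, consider the three elements of order 3 in a nontrivial coset. Two of them have a zero among coordinates 1 and 2, and two have a zero among coordinates 3 and 4. So one has both. After renumbering within these pairs, and replacing $\lambda$ by $-\lambda$ if necessary, we have
$$\lambda=(0,\tfrac23,0,\gamma,\dots),\qquad\gamma\in\{\tfrac13,\tfrac23\}.$$
Thus $u+v\le d$ and $2u-v\ge1$.

The contributing elements outside $\Lambda_0$ are $\pm\lambda$ and $\pm\lambda'$, where $\lambda'=\lambda+c/3$. Each has $\nu=1$, and $\operatorname{ht}\lambda'=u$. If $\gamma=\frac13$, then $\operatorname{ht}(-\lambda')=v$ and $2v-u\ge1$, which is row 2. If $\gamma=\frac23$, then $\operatorname{ht}(-\lambda')=v+1$, which is row 3.

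**Case $\delta_{\widetilde P}=1+t+t^2$.** Again $P$ has $d+2$ lattice points. By (4), the pairs $(2,1;2,1)$ and $(2,1;3)$ give $1+2t$, so we may assume $\alpha=(1,1,1)$.

There is one nontrivial coset of $\Lambda_0$. As above, it contains an element $\lambda$ of order 2. After adding $c/2$ if necessary and renumbering, $\lambda$ begins with $(0,0,0)$ or $(0,0,\frac12)$. Put $k=\operatorname{ht}\lambda$, so that $\lambda$ has $2k$ nonzero coordinates.

In the first case the coset contributes $t^k[3]$, and $2k\le d-1$. This is row 4.

In the second case it contributes $t^k+t^{k+1}+t^l$, where $l=\operatorname{ht}(\lambda+c/2)$. Counting zero coordinates gives $2k\le d$ and $2l\le d+1$. Adding $c/2$ raises the sum of the first three coordinates by $\frac12$, and changes at most three other coordinates, each by $\pm\frac12$. Hence $-1\le l-k\le2$.

- If $l=k+2$, we are in row 4.
- If $l=k+1$, we are in row 5.
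- If $l=k$, we are in row 6.
- If $l=k-1$, we are in row 4 with $l$ in place of $k$.

**Case $\delta_{\widetilde P}=1+2t$.** By Batyrev and Nill [BN, Theorem 2.5], a lattice polytope of degree one is a Lawrence prism or an iterated pyramid over twice the unit triangle. The latter has volume 4. So, in coordinates for the lattice of $\widetilde P$, the cone over $P$ is
$$\Big\{(z_1,\dots,z_d,y):z_i\ge0,\ 0\le y\le\sum h_iz_i\Big\},\qquad h_i\in\mathbb N,\quad\sum h_i=3,$$
graded by $\sum z_i$.

The lattice of $P$ has one further coset, represented by some $(\zeta,\eta)\in\{0,\frac12\}^{d+1}$. Put $k=\sum\zeta_i\in\mathbb N$ and $\kappa=\lfloor\sum h_i\zeta_i-\eta\rfloor+1\in\{0,1,2\}$. Above $z=\zeta+n$, with $n\in\mathbb N^d$, this coset has $\sum h_in_i+\kappa$ points in the cone. It therefore contributes $t^k(\kappa+(3-\kappa)t)$ to $\delta_P$.

Always $d\ge2k$, so $\kappa=2$ gives row 7. If $\kappa\le1$, then $\sum h_i\zeta_i<\frac32$, so some $\zeta_i$ is zero and $d\ge2k+1$. This gives rows 8 and 9. ∎

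## 5. Arbitrary volume: proof of Theorem C

**Proposition 3.** For each $V$ one can compute a finite list of data $(G,W,(e_{g,k}))$ with the property below. Here $G$ is an abelian group, $|G|\,W=V$, and the $e_{g,k}$ are rational numbers indexed by $g\in G$ and $1\le k\le W$. They satisfy $e_{0,1}=0$ and $e_{g,k}\equiv\theta(g)\pmod 1$ for some character $\theta$.

Positive integers $i_1,\dots,i_{V-1}$ are the exponents of a lattice $d$-polytope if and only if, for one of these data, they are in some order the numbers
$$e_{g,k}+a_m(g),\qquad(g,k)\ne(0,1),\tag{7}$$
for some $m\in\mathbb N^{G^*}$ with $d'+|m|\le d$. Here $d'$ is a computable integer attached to the datum.

*Proof.* **Step 1: a bounded core.** This step uses a circuit argument in the manner of Nill [N]. Place the vertices of $P$ at height one in $\mathbb Z^{d+1}$. There are at most $d+1+\delta_1\le d+V$ of them. So their space of linear relations is spanned by at most $V-1$ circuits, that is, relations of minimal support.

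Any lattice polytope contained in $P$ has volume at most $V$ in its own affine lattice. Indeed, coning it with vertices of $P$ until it is full-dimensional multiplies its volume by positive integers. Apply this to the convex hull of a circuit. The term $\lambda=0$ in Lemma 2 shows that the circuit has at most $V$ positive entries, and likewise at most $V$ negative entries.

Hence there is a nonempty set of at most $2V^2$ vertices that supports all relations. Let $Q$ be its convex hull, let $d'=\dim Q<2V^2$, and let $W\le V$ be the volume of $Q$. If $w_1,\dots,w_r$ are the other vertices, then $r=d-d'$ and
$$\operatorname{cone}(P)=\operatorname{cone}(Q)\oplus\bigoplus_i\mathbb R_{\ge0}w_i.$$

Up to lattice equivalence, $Q$ belongs to a finite computable list. To see this, put a $d'$-simplex spanned by vertices of $Q$ in Hermite normal form. There are finitely many such forms. Every vertex of $Q$ has barycentric coordinates of absolute value at most $V$ with respect to this simplex.

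**Step 2: the data.** Consider all triples $(Q,G,\rho)$ where $Q$ is in this list, $|G|W=V$, and $\rho:G\to\mathbb R^{d'+1}/\mathbb Z^{d'+1}$ is a homomorphism. There are finitely many.

Use a triangulation of $Q$ to partition $\operatorname{cone}(Q)$ into half-open simplicial cones. Their half-open fundamental parallelepipeds together contain exactly $W$ points of each coset of $\mathbb Z^{d'+1}$. Therefore
$$\sum_{x\in\operatorname{cone}(Q)\cap\rho(g)}t^{\deg x}=\frac{\sum_{k=1}^Wt^{e_{g,k}}}{(1-t)^{d'+1}},$$
with computable rationals $e_{g,k}\equiv\deg\rho(g)\pmod1$. If $\rho(g)=0$, one of them is zero. Number them so that $e_{0,1}=0$.

**Step 3: necessity.** Given $P$ and its core $Q$, let $G$ be the quotient of $\mathbb Z^{d+1}$ by
$$(\mathbb Z^{d+1}\cap\operatorname{span}Q)\oplus\bigoplus_i\mathbb Zw_i.$$
It embeds in $(\mathbb R/\mathbb Z)^{d'+1}\times(\mathbb R/\mathbb Z)^r$, with components $\rho,\chi_1,\dots,\chi_r$. Let $m_\chi$ be the number of $i$ with $\chi_i=\chi$. Counting the lattice points of $\operatorname{cone}(P)$ coset by coset gives
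$$\delta_P(t)=\sum_{g,k}t^{e_{g,k}+a_m(g)}.\tag{8}$$
In particular $|G|W=V$. Also $d'+|m|\le d$.

**Step 4: sufficiency.** Suppose the numbers (7) are positive integers and $d'+|m|\le d$. List each $\chi$ exactly $m_\chi$ times, and add zero characters to obtain $\chi_1,\dots,\chi_{d-d'}$.

The map $(\rho,\chi_1,\dots,\chi_{d-d'})$ is injective, since a nonzero element of its kernel would make one of the numbers (7) zero. The preimage in $\mathbb R^{d+1}$ of its image is a lattice. Give the new coordinates degree one. The degree is integral on this lattice because the numbers (7) are integers.

The degree-one slice of $\operatorname{cone}(Q)\times\mathbb R_{\ge0}^{d-d'}$ is thus a lattice $d$-polytope, and its δ-polynomial is (8). ∎

After clearing denominators, Proposition 3 defines $S_V$ by a computable formula of Presburger arithmetic. Presburger's quantifier elimination converts any such formula effectively into a Boolean combination of linear inequalities and congruences. This proves Theorem C. ∎

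## 6. When integrality is automatic

For a finite abelian group $G$, put
$$U=\{a_m:m\in\mathbb R^{G^*}\},\qquad A=\{a_m:m\in\mathbb Z^{G^*}\},\qquad U_{\mathbb Z}=U\cap\mathbb Z^G,\qquad L=A\cap\mathbb Z^G.$$
Since $|G|A\subset L$, the index $[U_{\mathbb Z}:L]$ is finite. Call $G$ *saturated* if $L=U_{\mathbb Z}$.

Let $B(y)=\{y\}-\frac12$ for $y\notin\mathbb Z$, and $B(y)=0$ for $y\in\mathbb Z$. The odd part of $a_m$ is $\sum m_\chi\,B\circ\chi$. We use the identity
$$\sum_{j=0}^{n-1}B(y+j/n)=B(ny).\tag{9}$$

For cyclic $G$ of order $N$, put
$$k_e(m)=\sum_{\operatorname{ord}\chi=e}m_\chi\quad(e\mid N,\ e>1),\qquad x_\chi(m)=m_\chi-m_{-\chi}.$$

**Lemma 4.** Let $G$ be cyclic of order $N$.

(a) The function $a_m$ determines, and is determined by, the numbers $k_e(m)$ and $x_\chi(m)$. The $k_e$ depend only on $\sigma_{a_m}$, and are integers if $\sigma_{a_m}$ is integer-valued.

(b) $U$ consists of all functions $a$ with $a(0)=0$ such that $\sigma_a(g)$ depends only on the order of $g$.

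(c) If $m\ge0$ is real and $a_m\in A$, then $a_m=a_{m'}$ for some $m'\in\mathbb N^{G^*}$ with $|m'|=|m|$.

*Proof.* By (3),
$$\sigma_{a_m}(g)=\sum_{e\mid N,\ e>1}k_e-\sum_{e\mid (N/\operatorname{ord}g),\ e>1}k_e.$$
By Möbius inversion, the $k_e$ and the values of $\sigma_{a_m}$ at the orders greater than 1 are related by a linear map invertible over $\mathbb Z$.

Next, the functions $n\mapsto B(jn/N)$, for $0<j<N/2$, form a basis of the odd functions on $\mathbb Z/N$. This is known from the terminal lemma [MS]; we recall a proof. By dimension, it suffices to prove independence.

Suppose $\sum_j x_jB(jn/N)=0$ for all $n$, and put $F(n)=\sum_jx_j\sin(2\pi jn/N)$. The Fourier series of $B$ gives $\sum_{l\ge1}F(nl)/l=0$ for all $n$. If $F\ne0$, choose $n$ of least additive order $e$ with $F(n)\ne0$. Then $l\mapsto F(nl)$ is a nonzero odd function modulo $e$ supported on the units. So some odd Dirichlet character $\psi$ modulo $e$ satisfies
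$$\sum_{u\in(\mathbb Z/e)^\times}\bar\psi(u)F(nul)=\gamma\,\psi(l)\quad\text{for all } l,\qquad\gamma\ne0.$$
It follows that $\sum_l\psi(l)/l=0$, contradicting Dirichlet's theorem. Hence $F=0$ and all $x_j$ vanish. This proves (a) and (b).

For (c), part (a) shows that all $k_e$ and $x_\chi$ are integers. Fix $e>2$, and sum over representatives of the pairs $\pm\chi$ of order $e$. The integer $k_e-\sum|x_\chi|$ is even because $a_m\in A$, and nonnegative because $m\ge0$. Put $m'_\chi=\max(x_\chi,0)$ for all $\chi$ of order $e$, and then add half of this integer to both members of one pair. For a character of order 2, put $m'_\chi=k_2$. Then $m'$ has the same $k_e$ and $x_\chi$ as $m$. ∎

For $g\ne-g$, let $\varepsilon_g$ be the function equal to $1$ at $g$, to $-1$ at $-g$, and to $0$ elsewhere. If $G$ is cyclic, then $\varepsilon_g\in U_{\mathbb Z}$ by Lemma 4(b).

**Proposition 5.**

(a) Every abelian group whose order lies in $\mathcal L$ is saturated.

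(b) Let $G$ be cyclic of order $N$, where $N$ is one of the following:

- a prime $\ge23$;
- twice a prime $\ge11$;
- a product of two distinct odd primes;
- four times an odd prime.

Then $\varepsilon_g\notin A$ for every generator $g$ of $G$.

*Proof.* Automorphisms of $G$ preserve $A$ and permute the generators transitively. So in (b) it suffices to find one generator $g$ with $\varepsilon_g\notin A$.

**Orders 1, 2 and 4.** The trivial group is saturated. For $\mathbb Z/2$ we have $m_1=2a_1$. For $\mathbb Z/4$ we have
$$m=(a_2+a_3-a_1,\ a_1+a_3-2a_2,\ a_1+a_2-a_3).$$
For $(\mathbb Z/2)^2$, each $m_\chi$ is the sum of two values of $a$ minus the third. So these groups are saturated.

**Odd prime order $q$.** Let $K=\mathbb Z/q$ and $r=(q-1)/2$. Let $h_q^-$ be the relative class number of $\mathbb Q(e^{2\pi i/q})$. We use two classical facts:

- $h_q^-=2q\prod_{\psi\text{ odd}}(-\frac12B_{1,\psi})$, where $B_{1,\psi}=\sum_{j=1}^{q-1}\psi(j)B(j/q)$ [W, Theorem 4.17].
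- $h_q^-=1$ if and only if $q\le19$ ([U]; see also [W, Chapter 11]).

The matrix $(B(jn/q))_{1\le j,n\le r}$ sends each odd Dirichlet character $\psi$ to $\frac12B_{1,\psi}\bar\psi$. So its determinant has absolute value $h_q^-/(2q)$. This is essentially Maillet's determinant [CO].

Let $O$ be the lattice of integer-valued odd functions on $K$, normalized to have covolume 1. The odd functions in $A$ form the lattice
$$D=\{a_m:m\in\mathbb Z^{K^*},\ |m|=0\}=\Big\{n\mapsto\sum_{j=1}^rx_jB(jn/q)\ :\ x\in\mathbb Z^r,\ \sum x_j\text{ even}\Big\}.$$
Its covolume is $h_q^-/q$.

Modulo 1, the function $a_m$ is the character $\sum m_\chi\chi$. Every character arises from $D$, since $2\chi-\chi=\chi$. Hence $[D:D\cap O]=q$, and so $[O:D\cap O]=h_q^-$.

The functions $\{\chi\}+\{-\chi\}$ and $q\{\chi\}$ lie in $L$ and have $\sigma=2$ and $\sigma=q$ on $K\setminus\{0\}$. Since $\gcd(2,q)=1$, we get $U_{\mathbb Z}=L+O$. Therefore
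$$[U_{\mathbb Z}:L]=h_q^-.$$
The functions $\varepsilon_g$ generate $O$, so both claims follow for prime order.

**Order $2q$, with $q$ an odd prime.** Write $G=\mathbb Z/2\times K$, and keep the lattices $O$ and $D$ of functions on $K$.

Let $a\in U_{\mathbb Z}$. Its numbers $k_e$ are integers, and $k_2+k_{2q}=2a(1,0)$ is even. Choose an integer vector $m$ with these $k_e$. The character $\sum m_\chi\chi$ vanishes on $\mathbb Z/2$. Adding the pullback of a suitable element of $D$, we may assume $a_m\in L$. Then $a-a_m$ is odd. So $G$ is saturated if and only if all integer-valued odd functions lie in $A$.

Write an odd function $a$ as the pair $f_0=a(0,\cdot)$, $f_1=a(1,\cdot)$, and put $(Tf)(z)=f(2z)$. The odd elements of $A$ are those with all $k_e=0$. By (9) with $n=2$, they are the pairs
$$(Y+Z,\ Y+TZ-Z),\qquad Y,Z\in D.$$
Thus $(f_0,f_1)\in A$ if and only if $f_0\in D$ and $f_0-f_1\in(2-T)D$.

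Elements of $D$ are characters modulo 1, so $(2-T)D\subset O$. The index is $Rh_q^-/q$, where $R$ is the determinant of $2-T$ on odd functions.

Let $e\geq1$ be minimal with $2^e\equiv\tau\pmod q$ for some $\tau\in\{\pm1\}$. Then $T$ is a signed permutation with $r/e$ cycles, each of length $e$ and sign $\tau$. Hence $R=(2^e-\tau)^{r/e}$.

For $q=3,5,7$ this gives $R=q$, and $h_q^-=1$. So $O\subset D$ and $(2-T)D=O$, and $G$ is saturated.

For $q\ge11$ we have $R>q$. Indeed, $R\ge q^2$ if $e<r$, and $R\ge2^r-1>2r+1$ if $e=r$. So some pair $(0,f_1)$ with $f_1\in O$ is not in $A$. These pairs are generated by the $\varepsilon_g$ with $g$ a generator, which proves (b) in this case.

**Order $pq$, with $p$ an odd prime and $q$ either a different odd prime or 4.** Write $G=\mathbb Z/p\times\mathbb Z/q$. Suppose $\varepsilon_g=a_m$, with $m$ integral and $g=(h_0,z_0)$ a generator. Then all $k_e(m)$ vanish, and $\varepsilon_g=\sum m_\chi B\circ\chi$.

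Apply the operator
$$(\Phi a)(z)=\sum_{h\in\mathbb Z/p}a(h,z)-a(0,pz).$$
By (9), it kills $B\circ\chi$ whenever $\chi$ is nonzero on $\mathbb Z/p$. Hence
$$\varepsilon_{z_0}(z)=pY(z)-Y(pz),\qquad Y=\sum_{\psi\in(\mathbb Z/q)^*}m_{(0,\psi)}\,B\circ\psi,\tag{10}$$
where the sum runs over the nonzero additive characters of $\mathbb Z/q$.

If $q$ is an odd prime, then $k_q=0$ makes $qY$ integer-valued. Multiply (10) by $q$ and sum over $z=1,\dots,(q-1)/2$. The left side is $\pm q$, which is odd. Multiplication by $p$ permutes these $z$ up to sign, so the right side is congruent to $(p-1)\sum qY(z)\equiv0\pmod2$. This is a contradiction.

If $q=4$, then $k_4=0$ gives $Y(z_0)\in\frac12\mathbb Z$. Let $p\equiv\tau\pmod4$ with $\tau=\pm1$. Then (10) gives $1=(p-\tau)Y(z_0)\in2\mathbb Z$, again a contradiction. ∎

## 7. Proof of Theorem D

### 7.1 Volumes in $\mathcal L$

Let $V\in\mathcal L$ and fix one of the data of Proposition 3. The set $\mathcal L$ is closed under taking divisors, so $G$ is saturated. We claim that the criterion of Proposition 3 is unchanged if real vectors $m\ge0$ are allowed.

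Suppose $m\ge0$ is real and the numbers (7) are integers. Then $a_m+\{\theta\}\in U_{\mathbb Z}=L$, so $a_m\in A$. For cyclic $G$, Lemma 4(c) replaces $m$ by a nonnegative integer vector with the same $a_m$ and $|m|$. For $G=(\mathbb Z/2)^2$, the vector $m$ is determined by $a_m$, so it is already integral. This proves the claim.

With $m$ real, the conditions define a rational polyhedron. Its projection to the exponents and $d$ is again a rational polyhedron. Take the union over all data and all orderings, and impose $1\le i_1\le\dots\le i_{V-1}$. This proves part 1.

### 7.2 Witnesses

Let $f=1+t^{w_1}+\dots+t^{w_{V-1}}$ with $1\le w_1\le\dots\le w_{V-1}$. Call $f$ a *witness for $V$* if:

- $f(t^{j_0})$ is the δ-polynomial of a simplex for some $j_0\ge1$;
- for infinitely many $j$, $f(t^j)$ is not the δ-polynomial of any lattice polytope.

A witness proves part 2 for $V$. Indeed, let $m$ realize $f(t^{j_0})$ as in Lemma 1. The multiples of $m$ show that $j\cdot(w_1,\dots,w_{V-1},|m|)\in S_V$ whenever $j_0\mid j$. For infinitely many other $j$ this point is not in $S_V$. But the truth value of a finite Boolean combination of linear inequalities is eventually constant along a ray.

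For $j\ge2$, the polynomial $f(t^j)$ has no linear term, so only a simplex can realize it. We use this throughout.

**Lemma 6.** If $V$ has a witness, so does every multiple $kV$.

*Proof.* We use the fact that the elements below a large gap form a subgroup; compare [H2]. Let $f$ be a witness, let $k\geq2$, choose $N>2\deg f$, and put
$$F(t)=f(t)\big(1+(k-1)t^N\big).$$
If $(G,m)$ realizes $f(t^{j_0})$, then $G\times\mathbb Z/k$ realizes $F(t^{j_0})$. To see this, add $j_0N$ pairs $\chi,-\chi$, where $\chi$ is a faithful character of $\mathbb Z/k$.

Conversely, suppose $(\Gamma,m')$ realizes $F(t^j)$. The function $a_{m'}$ is subadditive and has no value strictly between $j\deg f$ and $jN$. So $\{g:a_{m'}(g)\le j\deg f\}$ is a subgroup. Restricting the characters to it realizes $f(t^j)$. Hence $F$ is a witness. ∎

Every $V\notin\mathcal L$ is divisible by 8, by the square of an odd prime, or by one of the orders in Proposition 5(b). Indeed, if $V$ has no such divisor, then $V\in\{1,2,4\}$, or $V$ is an odd prime $\le19$, or $V$ is twice an odd prime $\le7$. So it suffices to construct witnesses for these three kinds of divisors.

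We need one inequality. Let $\Gamma=\mathbb Z/2\times\mathbb Z/2p$ with $p$ any prime, and let $a=a_m$ with $m\ge0$. Let $u_1,u_2,u_3$ be the involutions, and put $g_1=(0,1)$, $g_2=(1,1)$ and $w=(0,2)$.

Each character $\chi$ has $\sum_i\{\chi(u_i)\}\le1$. Each nonzero character is nonzero on $g_1$ or $g_2$, and is nonzero on both if it is nonzero on $w=2g_1=2g_2$. By (3),
$$a(u_1)+a(u_2)+a(u_3)+\sigma_a(w)\le\sigma_a(g_1)+\sigma_a(g_2).\tag{11}$$
In particular, $5\min a\le4\max a$ on $\Gamma\setminus\{0\}$.

### 7.3 Volume 8 and odd prime squares

**Proposition 7.** The polynomial $1+6t^{2j}+t^{3j}$ is a δ-polynomial if and only if $j$ is even. For an odd prime $p$, the polynomial
$$1+(p^2-p)t^{pj}+(p-1)t^{(p+1)j}$$
is a δ-polynomial if and only if $p\mid j$.

*Proof.* For existence, it suffices to treat $j=2$ and $j=p$ respectively, and then multiply $m$.

In $(\mathbb Z/2)^3$, fix $g_0\ne0$. Put $m_\chi=3$ if $\chi(g_0)\ne0$, and $m_\chi=1$ for the other three nonzero characters. Then $a_m(g_0)=6$, and $a_m=4$ on the other nonzero elements.

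In $(\mathbb Z/p)^2$, choose for each of the $p+1$ lines a pair $\pm\chi$ with that line as kernel. Give one pair multiplicity 1 and the others multiplicity $p+1$. Then $a_m=p(p+1)$ on the nonzero points of one line, and $a_m=p^2$ on the other nonzero points.

For necessity, neither polynomial has a linear term, so any realization is a simplex, given by some $(\Gamma,m)$.

Suppose $\Gamma$ is cyclic. It has more pairs $\pm g$ of generators than there are occurrences of the larger exponent: $2>1$ in the first case, and $p(p-1)/2>p-1$ in the second. So some such pair carries the smaller exponent twice. By (3), $\sigma_{a_m}$ is maximal at generators. Hence the larger exponent cannot occur at all, a contradiction.

For $\Gamma=\mathbb Z/2\times\mathbb Z/4$, inequality (11) gives $10j\le9j$, which is false.

So $\Gamma$ is $(\mathbb Z/2)^3$ or $(\mathbb Z/p)^2$. For each nonzero $\chi$, the sum $\sum_g\{\chi(g)\}$ equals $2$ or $p(p-1)/2$ respectively. The sum of the exponents is therefore divisible by 2 or $p$ respectively. That sum is $15j$ in the first case, and is congruent to $-j$ modulo $p$ in the second. ∎

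### 7.4 The orders in Proposition 5(b)

Let $V$ be such an order, let $G=\mathbb Z/V$, and let $M=[U_{\mathbb Z}:L]$. Fix a generator $g$. Note that $G$ has at least four generators.

Proposition 5(b) gives an obstruction for one labelling of the exponents by $G$. We choose the exponents so that no other group or labelling avoids it.

**Choice of the witness.** The set $\{a_m:\text{all }m_\chi>0\}$ is an open cone in $U$. Its closure contains $\{\chi\}+\{-\chi\}$ for a faithful $\chi$, and this function equals 1 on $G\setminus\{0\}$. So its elements with $4\max a<5\min a$ on $G\setminus\{0\}$ form a nonempty open cone.

Consider the equations
$$a(g_1)+a(g_2)=a(g_3)+a(g_4),\qquad g_1,\dots,g_4\text{ distinct and nonzero}.\tag{12}$$
If (12) holds identically on $U$, then $g_2=-g_1$, $g_4=-g_3$, and $g_1,g_3$ have the same order. Indeed, by Lemma 4(b), $U$ contains all odd functions. Testing on these shows that both sets $\{g_1,g_2\}$ and $\{g_3,g_4\}$ are stable under negation. Since $G$ has at most one involution, both are opposite pairs. Testing on functions of the order then shows that the orders agree.

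Remove from our cone the hyperplanes given by all other equations (12). What remains is a nonempty open cone. It contains arbitrarily large balls, and hence a point
$$a\in\varepsilon_g+MU_{\mathbb Z}.$$
Put $f=\sum_{h\in G}t^{a(h)}$. Since $Ma\in L$, Lemmas 4(c) and 1 show that $f(t^M)$ is the δ-polynomial of a simplex.

**Non-realizability.** Let $j\ge2$ with $j\equiv1\pmod M$, and suppose $(\Gamma,m')$ realizes $f(t^j)$. The only noncyclic possibility is $\Gamma=\mathbb Z/2\times\mathbb Z/2p$, when $V=4p$. It is excluded by (11), because $4\max a<5\min a$.

So we may take $\Gamma=G$. Then
$$b:=a_{m'}=j\,(a\circ\pi)\in L$$
for some permutation $\pi$ of $G$ fixing 0.

The function $\sigma_b$ is constant on generators. Any two distinct opposite pairs of generators therefore give an equation (12) satisfied by $a$. By the choice of $a$, it holds identically on $U$. Thus $\pi(-h)=-\pi(h)$ for all generators $h$, and all these $\pi(h)$ have the same order $e$.

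Since $\pi$ is injective, Euler's function satisfies $\varphi(e)\ge\varphi(V)$. As $e\mid V$, either $e=V$, or $V=2q$ and $e=q$ with $q\ge11$ prime.

In the second case, $\pi$ maps the generators onto the elements of order $q$. The same argument, applied to the elements of order $q$, shows that $\pi$ maps them in opposite pairs onto the generators. But (3) gives $\sigma_a(g)>\sigma_a(2g)$, since $a=a_m$ with all $m_\chi>0$. It follows that $\sigma_b(g)<\sigma_b(2g)$, which contradicts (3) for $m'\ge0$.

So $\pi$ permutes the generators and respects their opposite pairs. Hence $g'=\pi^{-1}(g)$ is a generator, and $b\equiv\varepsilon_{g'}\pmod M$ pointwise. Therefore
$$b-\varepsilon_{g'}\in MU_{\mathbb Z}\subset L.$$
This gives $\varepsilon_{g'}\in L$, contradicting Proposition 5(b).

Thus $f$ is a witness. Together with Lemma 6 and Proposition 7, this proves part 2 of Theorem D. ∎
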